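\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{La}[Thm]{Lemma}
\newenvironment{Prf}{\noindent\textbf{Proof.}}{\hfill $\Box$ \medskip}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{Linear systems of smooth hypersurfaces in $\PG(n,q)$ in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asgarli and Ghioca asked in 2022 for which $q$, $n$, $d$ and $r$ there is an $r$-dimensional linear system of hypersurfaces of degree $d$ in $\PG(n,q)$ whose members over $\bF_q$ are all smooth, and conjectured that a pencil ($r=1$) with this property always exists.
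Together with Reichstein, they showed that $r \le n$ is necessary, and that it is sufficient unless the characteristic divides both $d$ and $n+1$.
In this paper we treat that exceptional case.
We prove the conjecture on pencils for all $q$ and all $n,d \ge 2$.
We then show that $r=n$ is attained in every characteristic once $d$ exceeds a bound which depends on $n$ but not on $q$.
The main step is the construction of endomorphisms of projective space, of bounded degree divisible by the characteristic, that are unramified at every point of small degree.
Both results hold over all finitely generated fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and let $n,d \ge 2$.
An $(r+1)$-dimensional $K$-vector space of forms of degree $d$ in $n+1$ variables determines a {\em linear system} of hypersurfaces in $\PG(n,K)$, of {\em dimension} $r$ and {\em degree} $d$.
It is a {\em pencil} if $r=1$.
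The system is said to be {\em $K$-smooth} if every non-zero form in the space defines a hypersurface having no singular point over the algebraic closure of $K$.
Since the singular hypersurfaces form a divisor, no system of positive dimension is $K$-smooth when $K$ is algebraically closed.
Over a finite field, on the other hand, the singular members of a system may all be defined over proper extensions.

The problem of deciding when an $\bF_q$-smooth system exists was posed by Asgarli and Ghioca \cite[Question~1.1]{AG}.
They proved that there is an $\bF_q$-smooth pencil if $q$ exceeds a bound of order $(n+1)^6(d-1)^{6n}$, and conjectured that no condition on $q$ or $d$ is needed \cite[Theorem~1.3 and Remark~1.4]{AG}.
Asgarli, Ghioca and Reichstein \cite{AGR} then showed that a $K$-smooth system has dimension at most $n$.
Using twisted Fermat and Klein hypersurfaces, they attained this bound for every finitely generated field $K$ whose characteristic $p$ does not divide $\gcd(d,n+1)$.

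When $p$ divides $\gcd(d,n+1)$, the Fermat and Klein hypersurfaces are singular, and much less is known.
It is shown in \cite[Section~5]{AGR} that dimension $n$ is impossible for $p=d=2$ and $n$ odd.
The question of what happens for other primes is left open there, with a single example, found by computer, of an $\bF_3$-smooth net of plane cubics.
The existence of pencils is also raised again in \cite[Section~1]{AGR}.
For the corresponding problems with smoothness replaced by other properties, see \cite[Section~1.1]{ALY}.

Our first result, proved in Section~\ref{s:pencils}, confirms the conjecture of Asgarli and Ghioca.

\begin{Thm} \label{thm:pencils}
For every finitely generated field $K$ and all $n,d \ge 2$, there is a $K$-smooth pencil of degree $d$ in $\PG(n,K)$.
\end{Thm}

Most of the paper is devoted to systems of the largest possible dimension.
We show that, for each $n$, the hypothesis on the characteristic can be dropped in all but finitely many degrees.

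\begin{Thm} \label{thm:main}
For every $n \ge 2$ there is an integer $d_0(n)$ such that, for every finitely generated field $K$ and every $d \ge d_0(n)$, there is a $K$-smooth linear system of dimension $n$ and degree $d$ in $\PG(n,K)$.
\end{Thm}

Combined with the upper bound from \cite{AGR}, this answers the question of Asgarli and Ghioca in these degrees.

\begin{Cor}
Let $q$ be any prime power and let $d \ge d_0(n)$.
An $\bF_q$-smooth linear system of dimension $r$ and degree $d$ in $\PG(n,q)$ exists if and only if $r \le n$.
\end{Cor}

Some lower bound on $d$ is needed in Theorem~\ref{thm:main}, in view of the quadrics mentioned above, but we do not determine the best one.
The cases that our results leave undecided are those with $p \mid \gcd(d,n+1)$, $2 \le r \le n$ and $d<d_0(n)$.

The essential feature of Theorem~\ref{thm:main} is that $d_0(n)$ does not depend on the field.
For a fixed finite field, existence in large degree follows quickly from Poonen's Bertini theorem \cite{Poonen}: see Lemma~\ref{la:smallq}.
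The problem is quite different when $q$ is large compared with $d$.
If $n+1$ forms without a common zero span an $\bF_q$-smooth system, then the endomorphism of $\bP^n$ that they define is unramified at every $\bF_q$-point.
For large $q$, the Lang--Weil estimate \cite{LW} then implies that no geometrically irreducible component of the ramification divisor is defined over $\bF_q$.
We therefore have to make a Jacobian split into conjugate factors, in a degree that remains bounded as $q$ grows.

This is done in Section~\ref{s:endo} by induction on the dimension.
Taking the cone over an endomorphism preserves the required property everywhere except at the vertex, and we compose with a second endomorphism under which the vertex has no preimage of small degree.
In Section~\ref{s:systems} we multiply the resulting forms by random $p$th powers, in a way that is compatible with multiplication in $\bF_{q^{n+1}}$.
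The use of $p$th powers to alter a map while keeping control of its ramification goes back to Abhyankar, and appears in higher dimensions in work of Kedlaya \cite{Kedlaya}.
The estimates in Section~\ref{s:systems} follow the pattern of Poonen's sieve \cite{Poonen}.

\section{Preliminaries} \label{s:prelim}

A form $F$ is {\em singular} at a point $x$ of projective space if $F$ and all of its partial derivatives vanish at $x$.
It is {\em smooth} if it is singular at no point over the algebraic closure.
The zero form in one or more variables is not smooth.
Hence a $K$-linear map $a \mapsto F_a$ on a space of dimension $r+1$, with $F_a$ smooth for all $a \neq 0$, defines a $K$-smooth system of dimension $r$.

\begin{La} \label{la:reduction}
It suffices to prove Theorems~\ref{thm:pencils} and~\ref{thm:main} for finite fields whose characteristic divides $\gcd(d,n+1)$.
\end{La}

\begin{Prf}
If the characteristic of $K$ does not divide $\gcd(d,n+1)$, and in particular if it is zero, then there is a $K$-smooth system of every dimension $r \le n$ by \cite[Theorem~2]{AGR}.
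An infinite finitely generated field of characteristic $p>0$ has a discrete valuation whose residue field $L$ is finitely generated and of smaller transcendence degree.
Any lift of an $L$-smooth system to the valuation ring is $K$-smooth \cite[Lemma~5]{AGR}, so the assertion follows by induction, as in \cite[Section~4]{AGR}.
\end{Prf}

From now on $q$ is a power of a prime $p$, and forms have coefficients in $\bF_q$ unless we say otherwise.
We write $\bP^k$ for the $k$-dimensional projective space over $\overline{\bF}_q$, and $\cZ(F)$ for the zero locus of $F$.
Irreducible components are taken over $\overline{\bF}_q$, and a set of negative dimension is understood to be empty.
The {\em degree} of a point is the degree over $\bF_q$ of its field of definition, and a {\em closed point} is a Frobenius orbit of points.

By an {\em endomorphism of $\bP^k$ of degree $\delta$} we mean a tuple $\varphi=(f_0,\dots,f_k)$ of forms of degree $\delta \ge 1$ in $X_0,\dots,X_k$ with no common zero.
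The associated map $\bP^k \to \bP^k$ has finite fibres.
The {\em corank} of $\varphi$ at $x$ is
\[
c_\varphi(x) = \dim \big\{ \lambda \in \overline{\bF}_q^{\,k+1} : \lambda_0f_0+\dots+\lambda_kf_k \text{ is singular at } x \big\},
\]
and we put $Z_c(\varphi) = \{x \in \bP^k : c_\varphi(x) \ge c\}$.
If $J_\varphi$ is the $(k+1)\times(k+2)$ matrix with rows $(f_i,\partial_0f_i,\dots,\partial_kf_i)$, then $c_\varphi(x)=k+1-\operatorname{rank} J_\varphi(x)$.
Thus $Z_c(\varphi)$ is defined by minors of $J_\varphi$, which are forms of degree at most $(k+1)\delta$.

\begin{La} \label{la:chain}
If $\varphi$ and $\psi$ are endomorphisms of $\bP^k$, then $c_\varphi(x) \le k$ and $c_{\varphi\circ\psi}(x) \le c_\varphi(\psi(x))+c_\psi(x)$ for all $x$.
\end{La}

\begin{Prf}
Identify the linear forms $\lambda$ vanishing at $\varphi(x)$ with the cotangent space at $\varphi(x)$.
Then $\lambda\circ\varphi$ is singular at $x$ if and only if $\lambda$ annihilates the image of the tangent map $d\varphi_x$.
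Hence $c_\varphi(x)=k-\operatorname{rank} d\varphi_x$, and the second assertion follows from the chain rule.
\end{Prf}

\begin{La} \label{la:bezout}
Let $Z \subseteq \bP^k$ be the common zero locus of forms of positive degrees $d_1,\dots,d_s$, and put $\Delta=d_1\cdots d_s$.
Then $Z$ has at most $\Delta$ irreducible components.
If $\dim Z \le t$, then $Z$ has at most $2\Delta q^{jt}$ points over $\bF_{q^j}$.
\end{La}

\begin{Prf}
The degrees of the components sum to at most $\Delta$, by the refined B\'ezout theorem \cite[Example~12.3.1]{Fulton}.
The number of points over $\bF_{q^j}$ is at most this sum times $|\PG(t,q^j)|$: see \cite{LR}.
\end{Prf}

For a form $g$ we write $g(X^p)$ for $g(X_0^p,\dots,X_k^p)$.
All partial derivatives of $g(X^p)$ are zero.
The following lemma is a version of an argument in \cite[Section~2]{Poonen}.

\begin{La} \label{la:eval}
Let $Y \subseteq \bP^k$ be irreducible and closed.
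Let $j$ be the degree of $Y$ if $Y$ is a point, and let $j=\infty$ otherwise.
Then the $\bF_q$-linear map $g \mapsto g(X^p)|_Y$ on forms of degree $e$ has rank at least $\min(e+1,j)$.
\end{La}

\begin{Prf}
We may assume that $X_0$ does not vanish identically on $Y$.
The functions $(X_i/X_0)^p$ on $Y$ generate an $\bF_q$-algebra $A$ of dimension $j$.
Let $A_t \subseteq A$ consist of the polynomials of degree at most $t$ in these generators.
If $A_{t+1}=A_t$ then $A_t=A$, so $\dim A_e \ge \min(e+1,j)$.
\end{Prf}

\section{Pencils} \label{s:pencils}

In this section we prove Theorem~\ref{thm:pencils}.
We start from a pencil of binary forms with a large fixed factor, and adjoin variables by means of the next lemma.
A form in no variables is regarded as smooth.

\begin{La} \label{la:adjoin}
Suppose that $d \ge 3$ and $p \mid d$.
Let $H$ be a form of degree $d$ and $\ell$ a non-zero linear form, both over $\overline{\bF}_q$, and let $Y$ be a new variable.
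If $H$ and its restriction to the hyperplane $\ell=0$ are smooth, then so is $H+\ell\, Y^{d-1}$.
\end{La}

\begin{Prf}
Suppose that $(x,y) \neq 0$ is a singular point.
If $y=0$ then $x$ is a singular point of $H$, so $y \neq 0$.
Differentiating with respect to $Y$ gives $\ell(x)=0$, and hence $H(x)=0$.
The other derivatives give $\nabla H(x)=-y^{d-1}\nabla \ell \neq 0$.
Therefore $x \neq 0$, and $x$ is a singular point of the restriction of $H$ to $\ell=0$, a contradiction.
\end{Prf}

Given a binary form $G(u_0,v_0)$ of degree $d$ and non-zero constants $\alpha_i,\beta_i$, all over $\overline{\bF}_q$, define
\[
H_m = G(u_0,v_0)+\sum_{i=1}^m \big(\alpha_iu_{i-1}u_i^{d-1}+\beta_iv_{i-1}v_i^{d-1}\big), \qquad
H_m' = H_m+(\alpha_{m+1}u_m+\beta_{m+1}v_m)Y^{d-1}.
\]
These are forms in $2m+2$ and $2m+3$ variables, respectively.
Define also $\rho_{m+1},\dots,\rho_0$ by
\begin{equation} \label{eq:rho}
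\rho_{m+1}=1 \quad \text{and} \quad \rho_{i-1}=-\frac{\beta_i}{\alpha_i}\,\rho_i^{\,1-d}.
\end{equation}

\begin{La} \label{la:twochains}
Suppose that $d \ge 3$ and $p \mid d$, and that $G$ is smooth with $G(1,0)\,G(0,1) \neq 0$.
Then $H_m$ is smooth.
If moreover $G(\rho_0,1) \neq 0$, then $H_m'$ is smooth.
\end{La}

\begin{Prf}
For $-1 \le i,j \le m$, let $H_{i,j}$ be the form in $u_0,\dots,u_i,v_0,\dots,v_j$ obtained from $H_m$ by setting the other variables equal to zero.
By hypothesis $H_{i,j}$ is smooth for $i,j \in \{-1,0\}$.
For $0 \le i<m$, Lemma~\ref{la:adjoin} shows that $H_{i+1,j}$ is smooth whenever $H_{i,j}$ and $H_{i-1,j}$ are, and similarly for the second index.
Hence every $H_{i,j}$ is smooth, and in particular so is $H_i=H_{i,i}$ for $0 \le i \le m$.

Let $R_i$ be the restriction of $H_i$ to $u_i=\rho_iv_i$, for $0 \le i \le m$, and let $R_{m+1}=H_m'$ with $v_{m+1}=Y$.
For $1 \le i \le m+1$ we have
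\[
R_i = H_{i-1}+\big(\alpha_i\rho_i^{\,d-1}u_{i-1}+\beta_iv_{i-1}\big)v_i^{d-1},
\]
and the linear form in brackets defines the hyperplane $u_{i-1}=\rho_{i-1}v_{i-1}$.
By Lemma~\ref{la:adjoin}, $R_i$ is smooth if $R_{i-1}$ is.
The result follows because $R_0=G(\rho_0,1)v_0^d$.
\end{Prf}

\begin{La} \label{la:avoid}
Let $V$ be a two-dimensional vector space over $\bF_q$, and let $y:\PG(V) \to \PG(1,q)$ be a non-constant map.
There is an $\bF_q$-linear isomorphism $a \mapsto \ell_a$ from $V$ to the space of binary linear forms such that $\ell_a$ does not vanish at $y(\langle a \rangle)$ for any $a \neq 0$.
\end{La}

\begin{Prf}
For each isomorphism, count the points $\langle a \rangle$ for which $\ell_a$ vanishes at $y(\langle a \rangle)$.
Each of the $q+1$ points is counted for a proportion $1/(q+1)$ of the isomorphisms, so the average count is $1$.
Since $y$ is not constant and $\mathrm{PGL}(2,q)$ is $2$-transitive, the count is at least $2$ for some isomorphism.
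It is therefore $0$ for another.
\end{Prf}

\noindent\textbf{Proof of Theorem~\ref{thm:pencils}.}
By Lemma~\ref{la:reduction}, we may assume that $K=\bF_q$ and $p \mid \gcd(d,n+1)$.
If $d=2$ then $n+1=2s$ with $s \ge 2$.
For non-zero $a \in \bF_{q^s}$, the quadratic form $(x,y) \mapsto \Tr_{\bF_{q^s}/\bF_q}(axy)$ on $\bF_{q^s}^2 \cong \bF_q^{n+1}$ has a non-degenerate polar form, so it is smooth.
This gives an $\bF_q$-smooth system of dimension $s-1 \ge 1$.

Now suppose that $d \ge 3$, and write $n+1=2m+2$ or $2m+3$.
Fix $\omega \in \bF_{q^2}\setminus\bF_q$, and use the coordinates
\[
u_i=X_{2i}+\omega X_{2i+1}, \qquad v_i=X_{2i}+\omega^qX_{2i+1} \qquad (0 \le i \le m),
\]
together with $Y=X_n$ if $n+1$ is odd.
Let $b(X_0,X_1)$ be an irreducible form of degree $d-1$ over $\bF_q$ that is not proportional to $u_0v_0$.
(This is a restriction only when $d=3$, in which case $q \ge 3$ and there are at least three irreducible quadratic forms up to scalars.)
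Let $a \mapsto \ell_a$ be an $\bF_q$-linear isomorphism from $\bF_{q^2}$ to the linear forms in $X_0,X_1$.
For $a \in \bF_{q^2}$, take $G=b\,\ell_a$, take $(\alpha_i,\beta_i)=(a,a^q)$ for $i \ge 2$, and take $(\alpha_1,\beta_1)$ to be either $(a,a^q)$ for all $a$ or $(a^q,a)$ for all $a$.
Let $F_a$ be $H_m$ or $H_m'$ according as $n+1$ is even or odd.
Then $F_a$ has coefficients in $\bF_q$ as a form in $X_0,\dots,X_n$, and depends $\bF_q$-linearly on $a$.

Let $a \neq 0$.
The form $b\,\ell_a$ has no repeated factor, and is divisible by neither $u_0$ nor $v_0$.
If $n+1$ is even, then $F_a$ is therefore smooth by Lemma~\ref{la:twochains}.
Suppose that $n+1$ is odd.
By \eqref{eq:rho}, we have $\rho_0=\pm (a^{q-1})^k$, where the sign and the integer $k$ do not depend on $a$.
The two choices of $(\alpha_1,\beta_1)$ give values of $k$ that differ by $2$, so we may arrange that $q+1$ does not divide $k$.
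The points $(u_0:v_0)=(\rho:1)$ with $\rho^{q+1}=1$ are precisely the points with $(X_0:X_1) \in \PG(1,q)$.
Hence $\langle a \rangle \mapsto (\rho_0:1)$ is a non-constant map to $\PG(1,q)$, and by Lemma~\ref{la:avoid} we can choose $a \mapsto \ell_a$ so that $\ell_a$ never vanishes at $(\rho_0:1)$.
Since $b$ has no zero in $\PG(1,q)$, Lemma~\ref{la:twochains} again shows that $F_a$ is smooth.
\hfill $\Box$ \medskip

\section{Endomorphisms unramified at points of small degree} \label{s:endo}

Fix $n \ge 2$ and the prime $p$.
A point is called {\em small} if its degree is at most $n$.
For $0 \le k \le n$, we say that an endomorphism $\varphi$ of $\bP^k$ is {\em admissible} if
\begin{itemize}
\item[(A1)] $\dim Z_c(\varphi) \le k-c$ for $1 \le c \le k$, and
\item[(A2)] $c_\varphi(x)=0$ for every small point $x$.
\end{itemize}
Our aim is to construct admissible endomorphisms whose degree is a multiple of $p$ and is independent of $q$.
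We first need a supply of forms without small zeros.
For $k \ge 1$, let $\Lambda$ denote the line $X_2=\dots=X_k=0$ in $\bP^k$.

\begin{La} \label{la:norm}
Let $0 \le k \le n$ and $t>n^2$, let $T \subset \bP^k$ be finite, and suppose that $q>4+t|T|$.
\begin{itemize}
\item[(i)] There is a form $B$ of degree $t$ with no small zero and no zero in $T$.
\item[(ii)] Let $k \ge 1$, and let $b(X_0,X_1)$ be a form of degree $t$ whose zeros on $\Lambda$ have degree greater than $n^2$ and lie outside $T$.
Then $B$ can be chosen so that its restriction to $\Lambda$ is $b$.
\end{itemize}
\end{La}

\begin{Prf}
For a linear form $\ell$ over $\bF_{q^t}$, let $N(\ell)$ be the product of its $t$ conjugates, which is a form over $\bF_q$.
Let $\sigma$ be the $q$-Frobenius map, and let $T'$ consist of the small points together with the points $\sigma^{-i}(y)$ for $y \in T$ and $0 \le i<t$.
If $\ell$ has no zero in $T'$, then $N(\ell)$ has no small zero and no zero in $T$.
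We have
\[
|T'| \le 4q^{n^2}+t|T|<q^t.
\]
A uniformly random $\ell$ vanishes at a given point with probability at most $q^{-t}$, so (i) follows.

For (ii), we may treat the irreducible factors of $b$ separately, as each has degree greater than $n^2$.
So suppose that $b$ is a scalar multiple of $N(X_0-\theta X_1)$, where $\theta$ has degree $t$.
Take $\ell=X_0-\theta X_1+\gamma_2X_2+\dots+\gamma_kX_k$ with the $\gamma_i$ uniformly random in $\bF_{q^t}$.
Then $\ell$ has no zero in $T' \cap \Lambda$, and it vanishes at a given point outside $\Lambda$ with probability at most $q^{-t}$.
\end{Prf}

The next lemma will be used to remove the vertex of a cone.
Its proof is an instance of Brun's pure sieve.

\begin{La} \label{la:binary}
Let $m=18n^4$ and $q \ge 3$.
There are coprime binary forms $b_0,b_1$ of degree $m$ such that none of
\[
b_0, \qquad b_1, \qquad X_0b_0^p-X_1b_1^p
\]
has a zero of degree at most $n^2$.
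\end{La}

\begin{Prf}
Let $b_0$ be irreducible of degree $m$, and let $b_1$ be a uniformly random form of degree $m$.
For a closed point $P$ of $\bP^1$ of degree $j \le n^2$, let $E_P$ be the event that $b_1$ or $X_0b_0^p-X_1b_1^p$ vanishes at $P$.
The value of $b_1$ at a fixed representative of $P$ is uniformly distributed in $\bF_{q^j}$.
As $b_0$ does not vanish at $P$, the event $E_P$ occurs for at most two values.
Its probability $\pi_P$ therefore satisfies $\pi_P \le 2q^{-j} \le \tfrac23$, and
\[
\sum_P \pi_P \le \sum_{j=1}^{n^2} 2q^{-j}(q^j+1) \le 3n^2.
\]

Put $s=18n^2-1$.
Any $s$ of the closed points have total degree at most $m$, so the corresponding events are independent by the Chinese remainder theorem.
Let $\sigma_i$ be the $i$th elementary symmetric function of the $\pi_P$.
Since $s$ is odd, the Bonferroni inequalities, applied first to the $E_P$ and then to fully independent events with the same probabilities, give
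\[
\Pr(\text{no } E_P \text{ occurs}) \ge \sum_{i=0}^s(-1)^i\sigma_i \ge \prod_P(1-\pi_P)-\sigma_{s+1}.
\]
The product is at least $\exp(-6n^2)$, because $1-\pi \ge \exp(-2\pi)$ for $0 \le \pi \le \tfrac23$.
On the other hand,
\[
\sigma_{s+1} \le \frac{(3n^2)^{18n^2}}{(18n^2)!} \le \Big(\frac{\exp(1)}{6}\Big)^{18n^2}<\exp(-6n^2).
\]
Hence some $b_1$ avoids every $E_P$.
It is not a scalar multiple of $b_0$, since $X_0b_0^p-X_1b_1^p$ would then have a linear factor over $\bF_q$.
Thus $b_0$ and $b_1$ are coprime.
\end{Prf}

\begin{Pro} \label{pro:endo}
Let $m=18n^4$ and $\delta_k=p(n^2+1)(1+pm)^k$.
If $q$ is sufficiently large in terms of $n$ and $p$, then $\bP^k$ has an admissible endomorphism of degree $\delta_k$ for each $k$ with $0 \le k \le n$.
\end{Pro}

\begin{Prf}
For $k=0$, take $(X_0^{\delta_0})$.
Now let $k \ge 1$, and let $\varphi=(f_0,\dots,f_{k-1})$ be an admissible endomorphism of $\bP^{k-1}$ of degree $\delta=\delta_{k-1}$.
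We shall repeatedly choose a form that vanishes on no component of certain given closed sets, by requiring it to be non-zero at one point of each component.
By Lemma~\ref{la:bezout}, the number of these points is always bounded in terms of $n$ and $p$.
For large $q$ we may therefore apply Lemma~\ref{la:norm}.
We may also find a linear form that is non-zero at all of the points, because a random linear form vanishes at a given point with probability at most $1/q$.

{\em The cone over $\varphi$.}
Choose linear forms $z_0,\dots,z_{k-1}$ on $\bP^{k-1}$ and then, by Lemma~\ref{la:norm}(i), a form $h$ of degree $\delta-1>n^2$ without small zeros.
At each step, require the new form to vanish on no component of any intersection of a set $Z_c(\varphi)$, $0 \le c \le k-1$, with the zero loci of some (possibly none) of the earlier forms.
By (A1), we obtain the following.
\begin{itemize}
\item[($*$)] The common zeros in $Z_c(\varphi)$ of any $s$ of the forms $z_0,\dots,z_{k-1},h$ form a set of dimension at most $k-1-c-s$.
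\end{itemize}
The case $c=0$ shows that the $z_i$ are linearly independent, and we use $z=(z_0,\dots,z_{k-1})$ as coordinates on $\bP^{k-1}$.
With one further coordinate $w$, put
\[
\Phi(z,w)=\big(f_0(z),\dots,f_{k-1}(z),\,w^\delta+w\,h(z)\big).
\]
These forms have no common zero, so $\Phi$ is an endomorphism of $\bP^k$.
Since $p \mid \delta$, the derivative of $\sum_i\lambda_if_i+\mu(w^\delta+wh)$ with respect to $w$ is $\mu h$.
It follows that, for $z \neq 0$,
\begin{equation} \label{eq:cone}
c_\Phi(z,w) \le c_\varphi(z)+\varepsilon(z), \quad \text{where} \quad
\varepsilon(z)=\begin{cases} 1 & \text{if } h(z)=0,\\ 0 & \text{otherwise.}\end{cases}
\end{equation}

{\em A second endomorphism.}
Let $b_0,b_1$ be as in Lemma~\ref{la:binary}.
Using Lemma~\ref{la:norm}, choose forms $B_0,\dots,B_k$ of degree $m$ in $X_0,\dots,X_k$, without small zeros, such that $B_0$ and $B_1$ restrict to $b_0$ and $b_1$ on $\Lambda$.
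Require also that $B_i$ vanishes on no component of the common zero locus of any subset of $\{X_0,\dots,X_k,B_0,\dots,B_{i-1}\}$.

To see that Lemma~\ref{la:norm}(ii) permits this for $i \in \{0,1\}$, we must check that no such component is a single zero $x$ of $b_i$ on $\Lambda$.
Neither $X_0$ nor $X_1$ vanishes at $x$, and if $i=1$ then neither does $B_0$, because $b_0$ and $b_1$ are coprime.
The forms in the list that vanish at $x$ therefore vanish on the whole of $\Lambda$, so $\{x\}$ is not a component.

No $k+1$ of the forms $X_0,\dots,X_k,B_0,\dots,B_k$ now have a common zero.
Hence
\[
\psi=(y_0,\dots,y_k), \quad \text{where} \quad y_i=X_iB_i^p,
\]
is an endomorphism of $\bP^k$ of degree $1+pm$.
The derivative of $\sum_i\lambda_iy_i$ with respect to $X_i$ is $\lambda_iB_i^p$, so
\begin{equation} \label{eq:psi}
c_\psi(x) \le |I(x)|, \quad \text{where} \quad I(x)=\{i : B_i(x)=0\}.
\end{equation}
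We identify the target of $\psi$ with the source of $\Phi$ by the linear change of coordinates
\[
z=(y_0-y_1,\,y_2,\dots,y_k), \qquad w=y_0,
\]
and claim that $\varphi'=\Phi\circ\psi$ is admissible.
Note that it has degree $\delta(1+pm)=\delta_k$.
By Lemma~\ref{la:chain}, \eqref{eq:cone} and \eqref{eq:psi}, if $z(x) \neq 0$ then
\begin{equation} \label{eq:total}
c_{\varphi'}(x) \le c_\varphi(z(x))+\varepsilon(z(x))+|I(x)|.
\end{equation}

{\em Proof of} (A2).
Let $x$ be a small point.
Then $I(x)$ is empty.
If $z(x)=0$, then $x$ would lie on $\Lambda$ and be a zero of $X_0b_0^p-X_1b_1^p$, contrary to Lemma~\ref{la:binary}.
Thus $z(x)$ is a small point of $\bP^{k-1}$, and all three terms on the right-hand side of \eqref{eq:total} are zero.

{\em Proof of} (A1).
The points with $z(x)=0$ form a fibre of $\psi$.
They are finite in number, so they do not affect (A1).
Partition the other points according to the values
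\[
c=c_\varphi(z(x)), \qquad \varepsilon=\varepsilon(z(x)), \qquad I=I(x),
\]
and let $W$ be one of the resulting locally closed sets.
By \eqref{eq:total}, it suffices to show that
\begin{equation} \label{eq:dimW}
\dim W \le k-c-\varepsilon-|I|.
\end{equation}
Since $\psi$ has finite fibres, $\dim W=\dim\psi(W)$.
Put $I'=I\setminus\{0,1\}$.
The set $z(W)$ lies in $Z_c(\varphi)$, in $\cZ(z_{i-1})$ for each $i \in I'$, and in $\cZ(h)$ if $\varepsilon=1$.
By ($*$), its dimension is at most $t=k-1-c-\varepsilon-|I'|$.
There are three cases.
\begin{itemize}
\item If $I$ contains neither $0$ nor $1$, then the fibres of the projection $\psi(W) \to z(W)$ lie on lines, so $\dim W \le t+1$.
\item If $I$ contains exactly one of $0$ and $1$, then the corresponding coordinate $y_i$ vanishes on $\psi(W)$.
The projection is then injective, so $\dim W \le t$.
\item If $I$ contains both $0$ and $1$, then the projection is injective and $z_0$ also vanishes on $z(W)$, so ($*$) gives $\dim W \le t-1$.
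\end{itemize}
In each case we obtain \eqref{eq:dimW}.
\end{Prf}

\section{Linear systems of dimension $n$} \label{s:systems}

We continue to fix $n$ and $p$.
In the next two lemmas, $\varphi=(f_0,\dots,f_n)$ is an admissible endomorphism of $\bP^n$ of degree $\delta=\delta_n$, and $C_1,C_2$ are constants that depend only on $n$ and $p$.
Let $e \ge 1$, and let $S_e$ be the space of forms of degree $e$ in $X_0,\dots,X_n$.
For $g=(g_0,\dots,g_n) \in S_e^{n+1}$, define a form of degree $\delta+pe$ by
\[
G_g=g_0(X^p)f_0+\dots+g_n(X^p)f_n.
\]
The factors $g_i(X^p)$ behave as constants under differentiation.
Writing $g(x^p)$ for the row vector of their values at $x$, we therefore have
\begin{equation} \label{eq:sing}
G_g \text{ is singular at } x \iff g(x^p)\,J_\varphi(x)=0.
\end{equation}
We choose $g$ uniformly at random, and consider the points of degree at most $e+1$ and the remaining points separately.

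\begin{La} \label{la:low}
Let $0 \le c \le n$ and $j \le e+1$.
The probability that $G_g$ is singular at some point $x$ of degree $j$ with $c_\varphi(x)=c$ is at most $C_1q^{-j}$.
\end{La}

\begin{Prf}
Let $x$ be such a point, with coordinates in $\bF_{q^j}$.
By Lemma~\ref{la:eval}, the vector $g(x^p)$ is uniformly distributed in $\bF_{q^j}^{n+1}$.
The matrix $J_\varphi(x)$ has entries in $\bF_{q^j}$ and rank $n+1-c$, so \eqref{eq:sing} holds with probability $q^{-j(n+1-c)}$.
By (A1) and Lemma~\ref{la:bezout}, there are at most $C_1q^{j(n-c)}$ choices for $x$.
\end{Prf}

\begin{La} \label{la:high}
The probability that $G_g$ is singular at some point of degree greater than $e+1$ is at most $\eta=C_2\,e^nq^{-(e+1)}$.
\end{La}

\begin{Prf}
Fix $c$ with $0 \le c \le n$, and put $s=n+1-c$.
Fix also a non-zero $s \times s$ minor $\mu$ of $J_\varphi$, with set of rows $I=\{i_1,\dots,i_s\}$.
Every point of $\bP^n$ lies in $Z_c(\varphi)\setminus\cZ(\mu)$ for some such pair $(c,\mu)$, and the number of pairs is bounded in terms of $n$.
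It therefore suffices to consider singular points in this set.

Restrict \eqref{eq:sing} to the columns of $\mu$ and apply Cramer's rule.
This shows that every singular point of $G_g$ is a zero of the forms
\[
H_i=\mu\, g_i(X^p)+\sum_{l \notin I}\mu_{il}\,g_l(X^p) \qquad (i \in I),
\]
where each $\mu_{il}$ is, up to sign, a minor of $J_\varphi$ on the same columns as $\mu$.
For $0 \le t \le s$, put
\[
W_t=Z_c(\varphi)\cap\cZ(H_{i_1})\cap\dots\cap\cZ(H_{i_t}).
\]
Call a component of $W_t$ {\em relevant} if it is not contained in $\cZ(\mu)$ and is not a point of degree at most $e+1$.

Let $1 \le t \le s$, and condition on all of the $g_l$ other than $g_{i_t}$.
This determines $W_{t-1}$.
By Lemma~\ref{la:eval}, the form $H_{i_t}$ vanishes on a given relevant component of $W_{t-1}$ with probability at most $q^{-(e+1)}$.
The $H_i$ have degree at most $pe+(n+1)\delta$, and $t-1 \le n$, so by Lemma~\ref{la:bezout} the number of components is at most a constant multiple of $e^n$.
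Hence, outside an event whose probability is at most a constant multiple of $e^nq^{-(e+1)}$, no $H_{i_t}$ vanishes on a relevant component of $W_{t-1}$.

Suppose that this is the case, and that $x \in W_s\setminus\cZ(\mu)$ has degree greater than $e+1$.
For each $t$, all components of $W_{t-1}$ through $x$ are relevant, so the dimension at $x$ drops on passing from $W_{t-1}$ to $W_t$.
This cannot happen $s$ times, because $\dim W_0 \le n-c=s-1$ by (A1).
\end{Prf}

\begin{La} \label{la:largeq}
There are $q_1$ and $d_1$, depending only on $n$ and $p$, such that an $\bF_q$-smooth linear system of dimension $n$ and degree $d$ in $\PG(n,q)$ exists whenever $q \ge q_1$, $d \ge d_1$ and $p \mid d$.
\end{La}

\begin{Prf}
Take $q$ large enough for Proposition~\ref{pro:endo}, and let $\varphi$ be as above.
Since $p \mid \delta$, we can write $d=\delta+pe$.
Let $E$ be an $\bF_q$-algebra of $(n+1)\times(n+1)$ matrices over $\bF_q$ isomorphic to $\bF_{q^{n+1}}$.
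Regarding $g$ as a row vector, put
\[
F_a=G_{ga} \qquad (a \in E).
\]
The map $a \mapsto F_a$ is $\bF_q$-linear.
We bound the probability that $F_a$ is singular for some $a \neq 0$.

First consider the points $x$ with $c_\varphi(x)=0$.
Here the rows of $J_\varphi(x)$ are linearly independent, so $F_a$ is singular at $x$ if and only if $g(x^p)a=0$.
As $a$ is invertible, this is equivalent to $g(x^p)=0$.
The condition is thus the same for all $a \neq 0$, and says that $G_g$ is singular at $x$.
By Lemmas~\ref{la:low} and~\ref{la:high}, it holds at some such point with probability at most
\[
\sum_{j \ge 1}C_1q^{-j}+\eta \le 2C_1q^{-1}+\eta.
\]

Now consider the points with $1 \le c_\varphi(x) \le n$.
By (A2), they have degree at least $n+1$.
For fixed $a \neq 0$, the tuple $ga$ is uniformly distributed in $S_e^{n+1}$.
Hence $F_a$ is singular at one of these points with probability at most $2nC_1q^{-(n+1)}+\eta$.
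Up to scalars in $\bF_q$, there are fewer than $2q^n$ choices for $a$.

The total probability is therefore at most
\[
(4n+2)\,C_1q^{-1}+3\,C_2\,e^nq^{\,n-e-1}.
\]
The first term is less than $\tfrac12$ for large $q$.
For $e \ge n$, the second is at most $3C_2e^n2^{n-e-1}$, which is less than $\tfrac12$ once $e$ exceeds a bound independent of $q$.
Some $g$ then makes $F_a$ smooth for all $a \neq 0$.
\end{Prf}

Only finitely many fields remain, and for these a bound depending on $q$ is enough.

\begin{La} \label{la:smallq}
For each $q$ and all sufficiently large $d$, there is an $\bF_q$-smooth linear system of dimension $n$ and degree $d$ in $\PG(n,q)$.
\end{La}

\begin{Prf}
The restriction of a form to the first-order neighbourhood of a closed point $P$ of $\bP^n$, which we call its {\em jet} at $P$, lies in an $\bF_q$-vector space of dimension $(n+1)\deg P$.
It is zero if and only if the form is singular at $P$.
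We use two results of Poonen \cite[Lemma~2.1 and Theorem~1.1]{Poonen}.
First, for fixed $t$ and large $d$, the jets of a uniformly random form of degree $d$ at the closed points of degree less than $t$ are independent and uniformly distributed.
Secondly, the probability that the form is smooth tends to $\prod_P(1-q^{-(n+1)\deg P})$ as $d \to \infty$.
Consequently, the probability that it is singular somewhere, but at no point of degree less than $t$, tends to a limit $\eta_t$, and $\eta_t \to 0$ as $t \to \infty$.

Choose forms $F_0,\dots,F_n$ of degree $d$ independently and uniformly.
For large $d$, the probability that their jets are linearly independent over $\bF_q$ at every closed point of degree less than $t$ is at least
\[
\kappa=\prod_P\;\prod_{i=0}^n\big(1-q^{\,i-(n+1)\deg P}\big).
\]
We have $\kappa>0$, because all factors are positive and there are at most $2q^{nj}$ closed points of degree $j$.
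Fix $t$ with $q^{n+1}\eta_t<\kappa$.
The probability that every non-trivial $\bF_q$-linear combination of the $F_i$ is smooth is then at least $\kappa-q^{n+1}\eta_t-o(1)$, which is positive for large $d$.
\end{Prf}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
By Lemma~\ref{la:reduction}, we may assume that $K=\bF_q$ and $p \mid \gcd(d,n+1)$.
Given $n$, there are finitely many possibilities for $p$.
For each of them, Lemma~\ref{la:largeq} provides a single bound on $d$ for all $q \ge q_1$, and Lemma~\ref{la:smallq} provides a bound for each of the finitely many $q<q_1$.
We take $d_0(n)$ to be the largest of these bounds.
\hfill $\Box$

\end{document}
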